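\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fx}{\mathfrak{x}}
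\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Comparing Whittaker models through nearby gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gomez, Gourevitch and Sahi. It states that, for a reductive group over any local field of characteristic zero, the generalized Whittaker model $\cW_\varphi$ maps onto the degenerate Whittaker model $\cW_{S,\tilde\varphi}$ whenever $\varphi$ lies in the closure of the orbit of $\tilde\varphi$ under the centralizer of $S$.

We put the theorem in a form that reduces at once to two gradings differing by less than $1/2$. For such gradings, and for arbitrary polarizations, the epimorphism is induced by a Fourier transform followed by restriction to a subspace. This removes the analysis of critical values on which the earlier proofs rest.
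\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{General results}
Fix a local field $\F$ of characteristic zero, archimedean or not. Let $G$ be the group of $\F$-points of a reductive $\F$-group, with Lie algebra $\fg$. Suppose that $S\in\fg$ acts diagonalizably on $\fg$ with rational eigenvalues, and that $\varphi\in\fg^*$ has weight $-2$ under $S$. Then $(S,\varphi)$ is called a \emph{Whittaker pair}. The eigenspaces of $S$ of weight at least $1$ span the Lie algebra of a unipotent group $U$, and $\varphi$ determines an irreducible representation of $U$. Inducing it to $G$ gives the \emph{degenerate Whittaker model} $\cW_{S,\varphi}$. When $S$ is the neutral element of an $\fsl_2$-triple attached to $\varphi$, this is the \emph{generalized Whittaker model} $\cW_\varphi$. These constructions go back to \cite{Ka,MW}, and we recall them in \S\ref{subsec:models}.

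Write $G_S$ for the centralizer of $S$ in $G$, and take closures in the topology of $\F$. Our purpose is to give a simpler proof of the main theorem of \cite{GGS}, which is Theorem A there as well.

\begin{introthm}[See \S\ref{sec:proof}]\label{thm:main}
For every Whittaker pair $(S,\tilde\varphi)$ and every $\varphi$ in the closure of $G_S\tilde\varphi$, there is a surjective morphism of representations of $G$
\[
\cW_\varphi\onto\cW_{S,\tilde\varphi}.
\]
\end{introthm}

In \cite{GGS} this theorem is used to determine all the generalized Whittaker models of an admissible representation of $\operatorname{GL}_n(\F)$ from its wave-front set. For $p$-adic $\F$, that application has recently been extended to all connected reductive groups, by a different method, in \cite{De}.

The proof of Theorem \ref{thm:main} in \cite{GGS} joins a neutral element $h$ for $\varphi$ to $S$ by a segment $S_t$, and locates the critical values of $t$ at which the group $U$ jumps. At each of them it constructs two particular maximal isotropic subalgebras and exchanges them by the Stone--von Neumann theorem. It then proves an inclusion between the subalgebras belonging to consecutive critical values. If $\varphi\neq\tilde\varphi$, all these subalgebras are cut down by a hyperplane and their properties are established again. The quasi-Whittaker models of \cite[\S\S4, 7]{GGS2} offer another way to change the functional, along the same deformation. The later accounts and variants that we know, such as \cite{GS,GGKPS,Hou}, also proceed through the critical values.

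\subsection{The structure of the proof}
We deduce Theorem \ref{thm:main} from Theorem \ref{thm:two}, which compares the models attached to one functional $\psi$ and two commuting elements $H$ and $S$. Its hypotheses pass from the segment $[H,S]$ to every subsegment. We may therefore assume that all eigenvalues of $\ad(S-H)$ are smaller than $1/2$ in absolute value.

Now take \emph{any} maximal isotropic subspaces $\fl\subset\fg^H_{\geq1}$ and $\fr\subset\fg^S_{\geq1}$. Both have weights greater than $1/2$ in both gradings, so all their brackets fall into $\fl\cap\fr$. A look at one lowest-weight component shows that a vector of $\fl$ orthogonal to $\fr$ lies in $\fr$. By the first fact, the natural intertwining integral is a Fourier transform followed by pullback along a linear map. By the second, this linear map is injective, and so the intertwining integral is onto.

Thus we never need to know where or how the group $U$ jumps, no special isotropic subalgebras are constructed, and the case $\varphi\neq\tilde\varphi$ requires no second pass. The two observations above take the place of \cite[Lemmas 3.2.4 and 3.2.6--3.2.8]{GGS}. We also have no need for the classification of Whittaker pairs in \cite[Lemma 3.0.2]{GGS}, since the standard graded Jacobson--Morozov argument suffices.

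Several ingredients are taken from earlier work. The segment and the transversal slice in Lemma \ref{lem:slice} come from \cite{GGS}. Chains of adjacent gradings appear before that in \cite{BG}, for finite $W$-algebras. The idea of keeping one inhomogeneous functional along the whole segment comes from \cite[Proposition 7.0.1]{GGS2}. Lemma \ref{lem:Fourier} is a one-sided form of the root exchange of \cite[Lemma 2.2]{GRS}; see also \cite[Lemma A.1]{LM} and \cite[Lemma 3.2.1]{GGS}. Our contribution is the reduction to nearby gradings and the direct comparison of arbitrary polarizations. No result of these papers is assumed. We use only the classical facts collected in \S\ref{sec:prel}, Fourier inversion, and the submersion theorem.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
An element $S\in\fg$ is \emph{rational semi-simple} if $\ad(S)$ is diagonalizable with rational eigenvalues. We write $\fg^S_c$ for its eigenspaces and $\fg^S_{\geq c}$, $\fg^S_{>c}$, $\fg^S_{<c}$, $\fg^S_{\leq c}$ for the evident sums of them, and similarly for $\fg^*$. Thus $(\fg^*)^S_{-c}$ is dual to $\fg^S_c$.

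For $\psi\in\fg^*$ put $\omega_\psi(X,Y):=\psi([X,Y])$. The radical of this form is the stabilizer $\fg_\psi$, and the annihilator of $\fg_\psi$ in $\fg^*$ is $\ad^*(\fg)\psi$.

We call a subalgebra $\fl\subset\fg$ \emph{unipotent} if it is the Lie algebra of a unipotent algebraic subgroup. We denote that subgroup by the corresponding capital letter, $L=\Exp(\fl)$. Every subalgebra of $\fg^S_{>0}$ is unipotent. Fix a non-trivial unitary character $\chi$ of $\F$. If $\fl$ is unipotent and $\omega_\psi$-isotropic, then
\[
\chi_\psi(e^X):=\chi(\psi(X))
\]
is a character of $L$, by the Campbell--Hausdorff formula.

\subsection{$\fsl_2$-triples}\label{subsec:sl2}
Let $(S,\varphi)$ be a Whittaker pair. Then $\varphi$ is the Killing pairing with a unique $f\in\fg^S_{-2}$. This $f$ is nilpotent and its centralizer is $\fg_\varphi$. An element $h$ is \emph{neutral} for $\varphi$ if there is an $\fsl_2$-triple $(f,h,e)$, or if $h=f=0$. The following facts are in \cite[Ch.~VIII, \S\S1, 11]{Bou}.

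\begin{lemma}\label{lem:sl2}
$\,$
\begin{enumerate}[(i)]
\item\label{it:JM} Neutral elements for $\varphi$ exist, and they are all conjugate under the stabilizer of $\varphi$ in $G$.
\item\label{it:Mor} An element $h$ is neutral for $\varphi$ if and only if $h\in[\fg,f]$ and $[h,f]=-2f$.
\item\label{it:low} If $h$ is neutral for $\varphi$, then $h$ is rational semi-simple and $\fg_\varphi\subset\fg^h_{\leq0}$.
\end{enumerate}
\end{lemma}

\subsection{Schwartz induction}\label{subsec:ind}
For archimedean $\F$, representations are smooth Fr\'echet representations of moderate growth, linear maps between them are continuous, and $\Sc$ denotes Schwartz functions. For non-archimedean $\F$, representations are smooth, and $\Sc$ denotes locally constant functions of compact support.

Let $(\rho,V)$ be a representation of a unipotent subgroup $N\subset G$. Then $\ind_N^GV$ is the space of functions
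\begin{equation}\label{eq:ind}
g\longmapsto\int_N\rho(n)u(gn)\,dn,\qquad u\in\Sc(G,V),
\end{equation}
on which $G$ acts by left translations. This is compact induction if $\F$ is non-archimedean. If $\F$ is archimedean it is the Schwartz induction of \cite[\S2]{dCl}, topologized as a quotient of $\Sc(G,V)$. The same definition applies with a unipotent group in place of $G$. For an algebraic subgroup $L\subset N$ one has induction in stages,
\begin{equation}\label{eq:stages}
\ind_L^G\simeq\ind_N^G\circ\ind_L^N,
\end{equation}
see \cite[Proposition 2.25(b)]{BZ} and \cite[Lemma 2.1.6]{dCl}.

\subsection{Degenerate Whittaker models}\label{subsec:models}

\begin{definition}
Let $S$ be rational semi-simple and let $\psi\in\fg^*$ vanish on $\fg^S_{>2}$. A \emph{polarization} of $(S,\psi)$ is a maximal $\omega_\psi$-isotropic subspace of $\fg^S_{\geq1}$.
\end{definition}

Since $\fg^S_{>1}$ is $\omega_\psi$-orthogonal to $\fg^S_{\geq1}$, every polarization $\fl$ satisfies
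\begin{equation}\label{eq:sandwich}
\fg^S_{>1}\subset\fl\subset\fg^S_{\geq1}.
\end{equation}
In particular it is a unipotent subalgebra.

Let $(S,\varphi)$ be a Whittaker pair and put $U:=\Exp(\fg^S_{\geq1})$. By definition $\cW_{S,\varphi}=\ind_U^G\sigma_\varphi$. Here $\sigma_\varphi$ is trivial if $\varphi=0$. Otherwise it is the smooth oscillator representation, with central character $\chi_\varphi$, of the Heisenberg quotient of $U$ determined by $\varphi$. The Schr\"odinger model of $\sigma_\varphi$ is $\ind_L^U\chi_\varphi$, where $\fl$ is a polarization of $(S,\varphi)$; see \cite[Ch.~2, \S I]{MVW} and \cite[\S4.1]{CG}. By \eqref{eq:stages}, the definition therefore reads
\begin{equation}\label{eq:model}
\cW_{S,\varphi}\simeq\ind_L^G\chi_\varphi .
\end{equation}
Right translation shows that conjugate pairs have isomorphic models. One sets $\cW_\varphi:=\cW_{h,\varphi}$ with $h$ neutral for $\varphi$. By Lemma \ref{lem:sl2}\eqref{it:JM}, the choice of $h$ does not matter.

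\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\setcounter{lemma}{0}

The theorem will follow from a comparison of two gradings.

\begin{theorem}[See \S\ref{subsec:two}]\label{thm:two}
Let $H,S\in\fg$ be commuting rational semi-simple elements, and let $\psi\in\fg^*$ vanish on $\fg^H_{>2}+\fg^S_{>2}$. Let $\varphi$ be the component of $\psi$ in $(\fg^*)^H_{-2}\cap(\fg^*)^S_{-2}$, and suppose that
\begin{equation}\label{eq:hyp}
\fg_\varphi\cap\fg^H_{\geq1}\cap\fg^S_{<1}=0.
\end{equation}
Then for any polarizations $\fl$ of $(H,\psi)$ and $\fr$ of $(S,\psi)$ there is a surjective morphism $\ind_L^G\chi_\psi\onto\ind_R^G\chi_\psi$.
\end{theorem}

The next lemma supplies the data to which we apply it.

\begin{lemma}[See \S\ref{subsec:slice}]\label{lem:slice}
Let $(S,\tilde\varphi)$ and $\varphi$ be as in Theorem \ref{thm:main}. Then there exist a neutral element $h$ for $\varphi$ that commutes with $S$, and a functional $\psi\in G_S\tilde\varphi$ that agrees with $\varphi$ on $\fg^h_{\geq1}$.
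\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $h$ and $\psi$ from Lemma \ref{lem:slice}. Both $\psi$ and $\varphi$ have $S$-weight $-2$, they agree on $\fg^h_{\geq1}$, and $\varphi$ has $h$-weight $-2$. Hence $\psi$ vanishes on $\fg^h_{>2}+\fg^S_{>2}$, and its component in $(\fg^*)^h_{-2}\cap(\fg^*)^S_{-2}$ is $\varphi$. Condition \eqref{eq:hyp} holds for $H=h$ by Lemma \ref{lem:sl2}\eqref{it:low}.

Let $\fl$ be a polarization of $(h,\varphi)$, or equivalently of $(h,\psi)$, and let $\fr$ be one of $(S,\psi)$. By \eqref{eq:model} and Theorem \ref{thm:two},
\[
\cW_\varphi\simeq\ind_L^G\chi_\varphi=\ind_L^G\chi_\psi\onto\ind_R^G\chi_\psi\simeq\cW_{S,\psi}\simeq\cW_{S,\tilde\varphi}.\qedhere
\]
\end{proof}

The case $\psi=\varphi$ of Theorem \ref{thm:two} also recovers \cite[Corollary 3.0.3]{GGS}.

\begin{corollary}
If $(H,\varphi)$ and $(S,\varphi)$ are Whittaker pairs with $[H,S]=0$ and $\fg_\varphi\cap\fg^H_{\geq1}\subset\fg^S_{\geq1}$, then $\cW_{H,\varphi}$ maps onto $\cW_{S,\varphi}$.
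\end{corollary}

\subsection{Proof of Lemma \ref{lem:slice}}\label{subsec:slice}
The space $(\fg^*)^S_{-2}$ is closed and $G_S$-stable, so it contains $\varphi$. Let $f\in\fg^S_{-2}$ correspond to $\varphi$, and let $h'=[e',f]$ be any neutral element. Let $h$ and $e$ be the components of $h'$ and $e'$ of $S$-weights $0$ and $2$ respectively. Comparing weights gives $h=[e,f]$ and $[h,f]=-2f$. So $h$ is neutral by Lemma \ref{lem:sl2}\eqref{it:Mor}, and it commutes with $S$.

Passing to annihilators in $\fg_\varphi\subset\fg^h_{\leq0}$ gives $\ad^*(\fg)\varphi\supset(\fg^*)^h_{<0}$. In $S$-weight $-2$ this yields
\[
(\fg^*)^S_{-2}=\ad^*(\fg^S_0)\varphi+\fs,\qquad\text{where }\ \fs:=(\fg^*)^S_{-2}\cap(\fg^*)^h_{\geq0}.
\]
Thus the map $G_S\times\fs\to(\fg^*)^S_{-2}$, $(g,\xi)\mapsto g(\varphi+\xi)$, has surjective differential at $(1,0)$. By the submersion theorem \cite[Part II, Ch.~III]{Se}, its image contains a neighborhood of $\varphi$, and so meets $G_S\tilde\varphi$. Hence $G_S\tilde\varphi$ contains some $\psi\in\varphi+\fs$. Since the elements of $\fs$ vanish on $\fg^h_{\geq1}$, this proves the lemma. \qed

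\subsection{Proof of Theorem \ref{thm:two}}\label{subsec:two}
Throughout this subsection, isotropy and orthogonality refer to $\omega:=\omega_\psi$. All the analysis we need is in the following lemma, in which $\psi\in\fg^*$ may be arbitrary.

\begin{lemma}\label{lem:Fourier}
Let $\fl$ and $\fr$ be isotropic subspaces of a unipotent subalgebra of $\fg$, such that
\begin{enumerate}[(a)]
\item\label{it:a} $[\fl+\fr,\fl+\fr]\subset\fl\cap\fr$,
\item\label{it:b} $\fl\cap\fr^\perp\subset\fr$.
\end{enumerate}
Then there is a surjective morphism $\ind_L^G\chi_\psi\onto\ind_R^G\chi_\psi$.
\end{lemma}

\begin{proof}
Put $\fn:=\fl+\fr$ and $\fa:=\fl\cap\fr$, and choose complements $\fr=\fa\oplus\fx$ and $\fl=\fa\oplus\fy$. By \eqref{it:a}, $\fn$ is a unipotent subalgebra, the subgroups $A$, $L$, $R$ are normal in $N$, and $N/L\simeq R/A\simeq\fx$ is a vector group.

The functions in $V:=\ind_L^N\chi_\psi$ satisfy $\Phi(nl)=\chi_\psi(l)^{-1}\Phi(n)$ for $l\in L$. The map $(X,l)\mapsto e^Xl$ is an isomorphism of varieties $\fx\times L\to N$. Hence, by \eqref{eq:ind},
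\[
\Phi\mapsto\Phi^\flat,\qquad\Phi^\flat(X):=\chi(\psi(X))\,\Phi(e^X),
\]
identifies $V$ with $\Sc(\fx)$. The same formula identifies $V':=\ind_R^N\chi_\psi$ with $\Sc(\fy)$. For $\Phi\in V$ define
\[
T\Phi(n):=\int_{R/A}\Phi(nr)\chi_\psi(r)\,dr .
\]
The integral converges because $|\Phi|$ is a rapidly decreasing function on $N/L\simeq R/A$. The operator $T$ commutes with left translations, and $T\Phi(nr)=\chi_\psi(r)^{-1}T\Phi(n)$ for $r\in R$.

Since $\fa$ is orthogonal to both $\fl$ and $\fr$, the functional $\psi$ vanishes on $[\fn,[\fn,\fn]]\subset[\fn,\fa]$. For $X\in\fx$ and $Y\in\fy$, the Campbell--Hausdorff formula therefore gives $e^Ye^X=e^Xe^Yc$ with $c\in A$ and $\chi_\psi(c)=\chi(\omega(Y,X))$. It follows that
\begin{equation}\label{eq:Fourier}
(T\Phi)^\flat(Y)=\int_{\fx}\Phi^\flat(X)\,\chi(\omega(X,Y))\,dX .
\end{equation}

The linear map $\fy\to\fx^*$, $Y\mapsto\omega(\,\cdot\,,Y)$, is injective. Indeed, a vector in its kernel is orthogonal to $\fa\oplus\fx=\fr$, so by \eqref{it:b} it lies in $\fy\cap\fr=0$. Thus \eqref{eq:Fourier} is the Fourier isomorphism $\Sc(\fx)\to\Sc(\fx^*)$ followed by restriction to the subspace $\fy\subset\fx^*$. This restriction has a linear right inverse: take the tensor product with a fixed Schwartz function on a complement of $\fy$ whose value at $0$ is $1$.

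So $T$ is an $N$-morphism $V\to V'$ with a linear right inverse, both continuous if $\F$ is archimedean. Composition with $T$ then maps $\Sc(G,V)$ onto $\Sc(G,V')$. By \eqref{eq:ind} it maps $\ind_N^GV$ onto $\ind_N^GV'$, and \eqref{eq:stages} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Write $\fg_{a,b}:=\fg^H_a\cap\fg^S_b$. The functional $\varphi$ equals $\psi$ on $\fg_{2,2}$ and vanishes on every other $\fg_{a,b}$.

\smallskip
\emph{Reduction to nearby gradings.}
For rational $t\in[0,1]$, the element $S_t:=(1-t)H+tS$ acts on $\fg_{a,b}$ by the affine function $\lambda(t)=(1-t)a+tb$. Let $0\leq s<t\leq1$ be rational. Then:
\begin{itemize}
\item if $\lambda(s)>2$ or $\lambda(t)>2$, then $a>2$ or $b>2$;
\item $\lambda(s)=\lambda(t)=2$ if and only if $a=b=2$;
\item if $\lambda(s)\geq1>\lambda(t)$, then $a\geq1>b$.
\end{itemize}
So the hypotheses of the theorem hold for $(S_s,S_t)$ in place of $(H,S)$, with the same $\psi$ and $\varphi$. Cut $[0,1]$ into sufficiently many equal parts, and choose any polarization at each interior division point. Since a composition of surjections is surjective, it suffices to treat one part. Hence we may assume that
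\begin{equation}\label{eq:near}
|a-b|<\tfrac12\quad\text{whenever }\fg_{a,b}\neq0 .
\end{equation}
We now check the two conditions of Lemma \ref{lem:Fourier}.

\smallskip
\emph{Condition \eqref{it:a}.}
By \eqref{eq:near}, both $\fl$ and $\fr$ lie in the unipotent subalgebra $\fg^H_{>1/2}\cap\fg^S_{>1/2}$. Using \eqref{eq:sandwich} we get
\[
[\fl+\fr,\fl+\fr]\subset\fg^H_{>1}\cap\fg^S_{>1}\subset\fl\cap\fr .
\]

\emph{Condition \eqref{it:b}.}
Let $Y\in\fl$ be orthogonal to $\fr$. As $\fr$ is maximal isotropic in $\fg^S_{\geq1}$, it is enough to show that $Y\in\fg^S_{\geq1}$. Suppose not. Among the non-zero components $Y_{a,b}\in\fg_{a,b}$ of $Y$, choose the one with $b$ minimal and, subject to this, with $a$ minimal. Then $a\geq1>b$, so $Y_{a,b}\notin\fg_\varphi$ by \eqref{eq:hyp}. Hence there is $X\in\fg_{2-a,2-b}$ with $\varphi([X,Y_{a,b}])\neq0$.

Every other non-zero component $Y_{a',b'}$ has $a'>a$ or $b'>b$. Its bracket with $X$ therefore lies in $\fg^H_{>2}+\fg^S_{>2}$, where $\psi$ vanishes. Consequently
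\[
\omega(X,Y)=\psi([X,Y_{a,b}])=\varphi([X,Y_{a,b}])\neq0 .
\]
But $X\in\fg^S_{>1}\subset\fr$ by \eqref{eq:sandwich}, and $Y$ is orthogonal to $\fr$. This contradiction proves \eqref{it:b}, and the theorem follows from Lemma \ref{lem:Fourier}.
\end{proof}

We close by revisiting the two examples of \cite[\S3.2]{GGS}. In both, $G=\operatorname{GL}_4(\F)$, the trace form identifies $\fg^*$ with $\fg$, and
\[
\varphi=E_{21}+E_{43},\qquad h=\diag(1,-1,1,-1),\qquad\fl=\Span(E_{12},E_{14},E_{32},E_{34}).
\]

\begin{example}
Let $S=\diag(0,-2,2,0)$ and $\psi=\tilde\varphi=\varphi+E_{13}+E_{24}$. The Jordan types of $\varphi$ and $\psi$ are $(2,2)$ and $(3,1)$. Here $\fr=\Span(E_{12},E_{31},E_{32},E_{34},E_{42})$, and Lemma \ref{lem:Fourier} happens to apply without any subdivision. With $X=x_1E_{31}+x_2E_{42}$ and $Y=yE_{14}$, formula \eqref{eq:Fourier} becomes
\[
(T\Phi)^\flat(y)=\int_{\F^2}\Phi^\flat(x_1,x_2)\,\chi\bigl(y(x_1-x_2)\bigr)\,dx_1\,dx_2 .
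\]
So the epimorphism comes from restricting a Fourier transform on the plane to a line.
\end{example}

\begin{example}
Let $S=\diag(3,1,-1,-3)$ and $\psi=\tilde\varphi=\varphi$. Then $E_{32}\in\fl$ and $E_{23}\in\fr$, so no unipotent subalgebra contains both $\fl$ and $\fr$. This is why the proof begins with a subdivision. The eigenvalues of $\ad(S-h)$ are $0$ and $\pm4$, so nine equal parts are enough for \eqref{eq:near}.
\end{example}

\end{document}
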